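\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\MyParagraph}[1]{\medskip \noindent {\bf #1}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A Resampling Proof of the\\ Streaming Switching Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The streaming switching lemma limits how well an algorithm with $s$ bits of memory can tell whether $q$ samples from $[N]$ were drawn with or without replacement. Shahaf, Ordentlich and Segev proved that for $q=o(N)$ and $s=O(N)$, the KL divergence between the two output distributions is at most $(1+o(1))\cdot q(s+\log_2 N)/(N\log_2(N/q))$. We give a short proof of the stronger bound $qs/(N\log_2(N/q))$, valid for every $q<N$ and every $s$, and of its refinement to memory that varies over time. The proof uses the chain rule, data processing, and one auxiliary random index. The logarithm in the denominator arises as a harmonic sum.
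\end{abstract}

\section{Introduction}\label{Sec:Introduction}

Symmetric encryption schemes are usually built from block ciphers, which are modeled as random \emph{permutations} of a set of size $N$. Their security is much easier to analyze when the permutation is replaced by a random \emph{function}. In counter mode, for instance, this replacement turns the pads into independent uniform strings, which hide the messages perfectly. To justify the replacement, one has to show that an attacker who sees $q$ pads can hardly tell whether they were drawn without replacement or with replacement.

\MyParagraph{The streaming switching lemma.} The classical switching lemma bounds the attacker's advantage by $q^2/(2N)$, and a search for repeated values does succeed once $q$ is of order $\sqrt N$. Such a search, however, requires remembering the past. Jaeger and Tessaro \cite{JaegerT19} therefore considered attackers that read the samples once, in order, and retain only $s$ bits between consecutive samples. For small $s$, security against these attackers extends far beyond $\sqrt N$ samples.

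\MyParagraph{Known bounds.} Assuming a conjecture on hypergraphs, Jaeger and Tessaro bounded the KL divergence between the attacker's two output distributions by $O(qs/N)$. Dinur \cite{Dinur20} used communication lower bounds for set disjointness to bound their total variation distance, unconditionally, by $O((q\log q)\cdot s/N)$.

The work closest to ours is that of Shahaf, Ordentlich and Segev \cite{ShahafOS20}, who gave an unconditional bound on the KL divergence. They allowed the attacker $s_i$ bits after the $i$th sample. Their main theorem \cite[Theorem~1]{ShahafOS20} states that if $q=o(N)$ and $s_i=O(N)$ for all $i$, then the divergence is at most
\begin{equation}\label{Eq:SOS}
(1+o(1))\cdot\frac{\sum_{i=1}^{q-1}s_i+q\log_2 N}{N\log_2(N/q)} \; .
\end{equation}
Their proof first reduces the problem to bounding the mutual information between the memory and the next sample. Most of the work goes into that bound. They pass to the indicators of the sampled elements, establish convexity and other properties of a function built from the inverse binary entropy, and finish with Stirling's approximation and an asymptotic expansion.

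Related entropy inequalities have been studied in other contexts. Anari, Liu and Vuong \cite[Section~3]{AnariLV22} showed, for a large class of random sets with small marginals, that passing to a random element outside the set contracts KL divergence by an extra logarithmic factor. For uniform sets this is an estimate of the same type as our Lemma~\ref{Lem:Main}. Their proof combines entropic independence with a one-variable inequality that is verified by calculus. The case $i=1$ of that lemma, with the optimal constant, follows from a theorem of Bristiel and Caputo \cite[Theorem~1.1]{BristielC21}. The Shearer-type inequality for permutations used by Dinur, Keller and Marmor \cite{DinurKM25} also bounds the mutual information in question, but without the logarithmic gain.

\MyParagraph{Our contributions.} We give a simpler proof of \eqref{Eq:SOS}. We keep the short initial reduction of \cite{JaegerT19,ShahafOS20}, and replace everything after it with a few applications of the chain rule. No auxiliary function has to be analyzed, and no asymptotic estimate is needed. As a by-product, the factor $1+o(1)$, the term $q\log_2N$, and the growth conditions on $q$ and $s_i$ all disappear.

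The idea is to continue the stream to a full permutation $X_1,\ldots,X_N$ and to reveal the unread entries backwards. We show that $X_j$, at the moment it is revealed, is at least $N/j$ times as informative about the memory as it would be on its own. The total information revealed cannot exceed the size of the memory, and summing the factors $N/j$ yields $N\log(N/q)$.

To obtain the factor $N/j$ we use the classical coupling of sampling with and without replacement (see, e.g., \cite{BenHamouPS18}): a new value becomes an independent uniform sample if, with the right probability, it is exchanged for a value that has already been revealed.

\section{Setup and Main Results}\label{Sec:Setup}

\MyParagraph{Notation.} We write $[N]=\{1,\ldots,N\}$, and $\log$ denotes the natural logarithm. Entropy $H$, mutual information $I$, and the divergence $\KL(\mu\|\nu)=\sum_x\mu(x)\log(\mu(x)/\nu(x))$ are measured in nats, and are applied only to finitely valued random variables. We use only their textbook properties \cite[Chapter~2]{CoverT06}. For a sequence $(X_1,\ldots,X_N)$ we let $X_{\le j}=(X_1,\ldots,X_j)$ and $X_{>j}=(X_{j+1},\ldots,X_N)$. In particular, $X_{>N}$ is empty.

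\MyParagraph{Setup.} We work in the model of \cite{JaegerT19,ShahafOS20}. An \emph{$(s_1,\ldots,s_q)$-memory-bounded algorithm} $\A$ starts from a fixed state $\Sigma_0$. On reading the $i$th sample $X_i\in[N]$ it moves to the state
\[
\Sigma_i\leftarrow\A(i,\Sigma_{i-1},X_i), \qquad \Sigma_i\in\{0,1\}^{s_i},
\]
possibly using fresh random coins. Its output is $\Sigma_q$.

Under $P$, the samples $X_1,\ldots,X_q$ are the initial entries of a uniformly random permutation $(X_1,\ldots,X_N)$ of $[N]$. Under $Q$, they are independent and uniform on $[N]$. We write $P_Z$ and $Q_Z$ for the two distributions of a random variable $Z$, and set $P_\A=P_{\Sigma_q}$ and $Q_\A=Q_{\Sigma_q}$. Entropy and mutual information always refer to $P$.

\MyParagraph{Main results.} We prove the following non-asymptotic form of the streaming switching lemma.

\medskip
\begin{theorem}\label{Thm:Main}
Let $1\le q<N$ and $s_1,\ldots,s_q\ge0$ be integers. Every $(s_1,\ldots,s_q)$-memory-bounded algorithm $\A$ satisfies
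\[
\KL(P_\A\|Q_\A)\le\frac{\sum_{i=1}^{q-1}s_i}{N\log_2(N/q)} \; .
\]
\end{theorem}
\medskip

Since $q\log_2N\ge0$, Theorem~\ref{Thm:Main} implies \eqref{Eq:SOS} throughout its range of parameters, with the $o(1)$ term equal to zero. Substituting $\log_2(N/q)\ge\epsilon\log_2N$ gives the corresponding strengthening of \cite[Corollary~2]{ShahafOS20}.

\medskip
\begin{corollary}\label{Cor:Main}
In the setting of Theorem~\ref{Thm:Main}, if $q\le N^{1-\epsilon}$ for some $\epsilon>0$, then
\[
\KL(P_\A\|Q_\A)\le\frac{\sum_{i=1}^{q-1}s_i}{\epsilon\cdot N\log_2N} \; .
\]
\end{corollary}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

Lemma~\ref{Lem:Induction} shows that reading $X_{i+1}$ raises the divergence by at most $I(\Sigma_i;X_{i+1})$. Lemma~\ref{Lem:Main} bounds this quantity by a small fraction of the entropy of $\Sigma_i$. The theorem then follows by summing over $i$.

\subsection{An Induction Argument}

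This step goes back to Jaeger and Tessaro \cite{JaegerT19}. We use the formulation of \cite[Lemma~4]{ShahafOS20} and include its proof.

\medskip
\begin{lemma}\label{Lem:Induction}
Every algorithm $\A$ as above satisfies
\[
\KL(P_\A\|Q_\A)\le\sum_{i=1}^{q-1}I(\Sigma_i;X_{i+1}) \; .
\]
\end{lemma}

\begin{proof}
Let $0\le i<q$. The sample $X_{i+1}$ is uniform under both $P$ and $Q$, and under $Q$ it is independent of $\Sigma_i$. Thus $Q_{\Sigma_iX_{i+1}}=Q_{\Sigma_i}\times P_{X_{i+1}}$. The state $\Sigma_{i+1}$ is generated from $(\Sigma_i,X_{i+1})$ by the same rule in both experiments, so data processing and the chain rule give
\begin{align*}
\KL(P_{\Sigma_{i+1}}\|Q_{\Sigma_{i+1}})
&\le\KL(P_{\Sigma_iX_{i+1}}\|Q_{\Sigma_i}\times P_{X_{i+1}})\\
&=\KL(P_{\Sigma_i}\|Q_{\Sigma_i})+I(\Sigma_i;X_{i+1}) \; .
\end{align*}
For $i=0$ both terms on the right vanish, because $\Sigma_0$ is constant. The lemma follows by induction.
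\end{proof}

\subsection{A Resampling Argument}

\begin{lemma}\label{Lem:Main}
Let $X=(X_1,\ldots,X_N)$ be a uniformly random permutation of $[N]$, let $1\le i<N$, and let $\Gamma$ be a function of $X_{\le i}$ and of coins independent of $X$. Then
\[
I(\Gamma;X_{i+1})\cdot\sum_{j=i+1}^{N}\frac Nj\;\le\; I(\Gamma;X_{>i})\;\le\; H(\Gamma) \; .
\]
\end{lemma}

\begin{proof}
Fix $j$ with $i<j\le N$. Let $J$ be uniform on $[N]$ and independent of $(\Gamma,X)$, and define
\[
Y=X_{\max\{J,j\}} \; .
\]
This random variable has two properties.
\begin{itemize}
\item[(a)] \emph{$(\Gamma,Y)$ is distributed as $(\Gamma,X_{i+1})$.} Indeed, given $(\Gamma,X_{\le i})$, every $X_k$ with $k>i$ is uniform on the values missing from $X_{\le i}$. The index $\max\{J,j\}$ exceeds $i$ and is independent of $(\Gamma,X)$.
\item[(b)] \emph{$Y$ is independent of $X_{>j}$.} Indeed, given $X_{>j}$, the variable $Y$ equals each of the $N-j$ entries of $X_{>j}$ with probability $1/N$. With the remaining probability $j/N$ it equals $X_j$, which is uniform on the other $j$ values. So $Y$ is uniform on $[N]$ for every value of $X_{>j}$.
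\end{itemize}
It follows that
\begin{align}
I(\Gamma;X_{i+1})
&=I(\Gamma;Y)\label{Eq:A}\\
&\le I(\Gamma,X_{>j};Y)=I(\Gamma;Y\mid X_{>j})\label{Eq:B}\\
&\le I(\Gamma;Y,J\mid X_{>j})=I(\Gamma;Y\mid X_{>j},J)\label{Eq:C}\\
&=\frac jN\cdot I(\Gamma;X_j\mid X_{>j}) \; .\label{Eq:D}
\end{align}
Here \eqref{Eq:A} is (a). Both inequalities hold because adding a variable cannot decrease mutual information. The equalities in \eqref{Eq:B} and \eqref{Eq:C} are the chain rule, with $I(X_{>j};Y)=0$ by (b) and $I(\Gamma;J\mid X_{>j})=0$ by the independence of $J$. For \eqref{Eq:D}, average over the value of $J$, which does not affect the distribution of $(\Gamma,X)$. If $J>j$, then $Y$ is determined by $X_{>j}$ and the contribution is zero. If $J\le j$, which has probability $j/N$, then $Y=X_j$.

Multiplying by $N/j$, summing over $j$, and using the chain rule once more, we obtain
\begin{align*}
I(\Gamma;X_{i+1})\cdot\sum_{j=i+1}^N\frac Nj
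&\le\sum_{j=i+1}^N I(\Gamma;X_j\mid X_{>j})\\
&=I(\Gamma;X_{>i})\le H(\Gamma) \; ,
\end{align*}
as required.
\end{proof}

\subsection{Application to Streaming Algorithms}

Let $1\le i\le q-1$. The state $\Sigma_i$ is a function of $X_{\le i}$ and of the algorithm's coins, so Lemma~\ref{Lem:Main} applies with $\Gamma=\Sigma_i$. This state takes at most $2^{s_i}$ values, and hence $H(\Sigma_i)\le s_i\log2$. Moreover,
\[
\sum_{j=i+1}^N\frac1j\ge\sum_{j=q}^{N}\frac1j\ge\int_q^N\frac{dt}{t}=\log\frac Nq \; .
\]
Therefore
\[
I(\Sigma_i;X_{i+1})\le\frac{s_i\log2}{N\log(N/q)}=\frac{s_i}{N\log_2(N/q)} \; .
\]
Substituting these bounds into Lemma~\ref{Lem:Induction} proves Theorem~\ref{Thm:Main}.\ \rule{0.5em}{0.5em}

\end{document}
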